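\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vh}{\mathbf h}
\newcommand{\vl}{\mathbf l}
\newcommand{\vm}{\mathbf m}
\newcommand{\val}{\boldsymbol\alpha}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Improvements in Weyl's inequality]{Improvements in Weyl's inequality for\\ forms in many variables}
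\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-singular form of degree $d$ in $n$ variables, Weyl's inequality saves about $P^{n/2^d}$ in an exponential sum over a box of side $P$. We show that, up to a factor $O(d^2)$, one may replace $2^d$ by $2^{d/2}$ when the frequency is a quadratic irrational, and by $2^{3d/4}$ when it is any algebraic irrational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\omega:\R^n\to[0,\infty)$ be smooth, compactly supported and not identically zero. For a real polynomial $f$ put
$$
S(f,P):=\sum_{\vx\in\Z^n}\omega(\vx/P)e(f(\vx)).
$$
Most of what the circle method says about a general integral form $F$ of degree $d\geq 3$ comes from estimates for $S(\alpha F,P)$. Let $\sigma$ be the affine dimension of the locus $\nabla F=\mathbf 0$. If $(a,q)=1$ and $|\alpha-a/q|\leq q^{-2}$, then Birch's version \cite{birch} of Weyl's inequality gives
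\begin{equation}\label{weyl}
S(\alpha F,P)\ll P^{n+\eps}\bigl(q^{-1}+qP^{-d}\bigr)^{\frac{n-\sigma}{(d-1)2^{d-1}}}
\end{equation}
(see \cite[Lemma 3.3]{BP}). In the most favourable case, $q\asymp P^{d/2}$, the saving in the exponent is about $(n-\sigma)/2^d$.

The factor $2^d$ reappears in the applications. Birch obtained the smooth Hasse principle for $n-\sigma>(d-1)2^d$. Browning and Prendiville \cite{BP} reached $n-\sigma\geq (d-\frac12\sqrt d)2^d$ by repeated van der Corput differencing, and the savings in their exponential sum estimates are again $O((n-\sigma)/2^{d})$. Very recently Diao and Wurzinger \cite{DW} showed that $n-\sigma\geq 2^{d+1}-3$ is enough. They prove a strong bound for $S(\alpha F,P)$ near fractions whose denominators factorise in a prescribed way, and then estimate the measure of the set of remaining $\alpha$. That argument does not decide whether a given irrational number is exceptional. In contrast, over function fields with large constant field and characteristic exceeding $d$, Hase-Liu \cite{HL} needs only $O(d^2)$ variables.

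We lower the base of the exponential in \eqref{weyl} for individual frequencies. Our strongest result replaces $2^d$ by essentially its square root. In each of the next three theorems, $f_1$ is a polynomial of degree $d\geq 3$ whose leading form has singular locus of dimension $\sigma$.

\begin{theorem}\label{t:quad}
Let $f=f_0+\sqrt D f_1$, where $f_0,f_1\in\Q[x_1,\dots,x_n]$ and $D$ is a positive non-square integer. Let $E$ be an integer with $0\leq E\leq d-2$. Then
$$
S(hf+g,P)\ll P^{n-\theta},\qquad \theta=\frac{n-\sigma}{6d^2\,2^{(d+E)/2}},
$$
uniformly for integers $1\leq h\leq P^E$ and real polynomials $g$ of degree at most $d/2$.
\end{theorem}

For $\sqrt D F$ this is stronger than \eqref{weyl} once $d\geq 24$. There is also an exponential gain when the coefficients lie in any fixed real number field.

\begin{theorem}\label{t:alg}
Let $1,\alpha_1,\dots,\alpha_r$ be real algebraic numbers which are linearly independent over $\Q$. Let $f=f_0+\alpha_1f_1+\dots+\alpha_rf_r$, where the $f_i\in\Q[x_1,\dots,x_n]$ have degree at most $d$. If $d\geq (r+1)^2$ then
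$$
S(f,P)\ll P^{n-\theta},\qquad \theta=\frac{n-\sigma}{8d^2\,2^{\kappa d}},\qquad \kappa=1-\frac1{(r+1)^2}.
$$
\end{theorem}

In particular one may take $\kappa=\frac34$ for $\alpha F$, whatever the real algebraic irrational $\alpha$. The implied constant is ineffective. The next result is effective, and its hypothesis has the same shape as that of \eqref{weyl}.

\begin{theorem}\label{t:rat}
Let $f_1\in\Z[x_1,\dots,x_n]$ and let $m$ be an integer with $1\leq m\leq d/4$. Suppose that $(a,q)=1$, $|\alpha-a/q|\leq q^{-2}$ and $P^{2m}\leq q\leq P^{d-2m}$. Then, uniformly in $\alpha$,
$$
S(\alpha f_1,P)\ll P^{n-\theta},\qquad \theta=\frac{n-\sigma}{4d^2\,2^{d-m}}.
$$
\end{theorem}

It matters that these savings are proportional to $n-\sigma$. Applying Vinogradov's mean value theorem along lines gives a saving of order $d^{-2}$, but that saving does not grow with $n$. We record two consequences which require much more cancellation.

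\begin{corollary}\label{c:frac}
Let $F$ be an integral form of degree $d$ and let $\alpha$ be a real quadratic irrational. Suppose that $E$ is an integer with $1\leq E\leq d-2$ and $n-\sigma>6Ed^2\,2^{(d+E)/2}$. Then, uniformly over arcs $I\subset\R/\Z$,
$$
\sum_{\alpha F(\vx)\in I}\omega(\vx/P)=|I|\sum_{\vx\in\Z^n}\omega(\vx/P)+O(P^{n-E}).
$$
\end{corollary}

\begin{corollary}\label{c:cong}
Let $F$ be an integral form of degree $d\geq 4$ with $n-\sigma\geq 4d^3\,2^{3d/4}$. Let $p$ be a large prime and put $P=p^{2/d}$. Then, for every integer $b$,
$$
\sum_{F(\vx)\equiv b\ (\mathrm{mod}\ p)}\omega(\vx/P)=\frac{1+O(p^{-1/6})}{p}\sum_{\vx\in\Z^n}\omega(\vx/P).
$$
\end{corollary}

Thus $F$ represents every residue class with $|\vx|\ll p^{2/d}$. No exponent below $1/d$ is possible, however large $n$ may be.

The natural goal of this line of work is a substantial reduction in the number of variables in Birch's theorem itself. We fall short of that goal: nothing here improves the range for the Hasse principle in \cite{DW}. Our method gives no gain near fractions whose denominator is a prime of size about $P^2$, as we explain in Remark \ref{r:limit}.

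Several ingredients come from earlier work. The scheme of repeated differencing is that of \cite{BP}, and the dilated shifts that we use are those of \cite{DW}, where they extend the $q$-analogue of van der Corput's method. The second moment argument in \cite{DW} yields a saving comparable to that of Theorem \ref{t:quad}, with $E=0$, for all $\alpha$ outside a set of small measure. The idea of exploiting smooth denominators of approximations to a quadratic irrational is due to Heath-Brown \cite{HB3,HB4}, who treated cubic and quartic sums in one variable. See Flores Galiote \cite{FG} for binary quartic sums. We end the differencing at the real place, rather than with a complete sum to a prime modulus as in \cite{DW}. The denominators therefore need only be smooth, with no prime factor of prescribed size, and this allows Heath-Brown's construction to be used for arbitrary forms of any degree.

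\section{Preliminaries}

Differencing an integral polynomial of degree $d$ along $t_1\vu_1,\dots,t_k\vu_k$ produces a multiple of $t=t_1\cdots t_k$. If the $\vu_j$ are short, the quotient has size little more than $P^{d-k}$. When $\|t\alpha\|$ is about $P^{k-d}$, the differenced phase therefore varies slowly, and the sum can be estimated by a volume with no further differencing. We carry this out in \S\ref{s:exp}. In \S\ref{s:mult} we construct suitable multipliers $t$ with $k$ as small as we can.

We write $|\vx|=\max|x_i|$ and $\|\alpha\|$ for the distance from $\alpha$ to $\Z$. An integer is \emph{$Z$-smooth} if none of its prime factors exceeds $Z$. A family of smooth functions is \emph{bounded} if their supports lie in a fixed box and their derivatives of each order are uniformly bounded. Implied constants may depend on $\eps$, $n$, the polynomials $f_i$, the fixed algebraic numbers, and a bounded family containing $\omega$. We always assume that $P$ is large.

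The volume estimate that we need is the following. Its exponent is the lower bound for log canonical thresholds of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, from which it could be deduced. We give a direct proof using interpolation determinants.

\begin{lemma}[Sublevel sets]\label{l:sub}
Let $\Psi=(\Psi_1,\dots,\Psi_n)$ be a vector of real forms of degree $e\geq1$ on $\R^N$. Suppose that $V\subset\R^N$ is a subspace of dimension $\rho\geq1$ such that $\Psi$ vanishes on $V\otimes\C$ only at the origin. Then, for fixed $C$ and $0<\lambda\leq1$,
$$
\vol\{\vz\in\R^N:|\vz|\leq C,\ |\Psi(\vz)|\leq\lambda\}\ll_{\Psi,C,\eps}\lambda^{\rho/e-\eps}.
$$
\end{lemma}

\begin{proof}
Choose linear coordinates $\vz=(\vy,\vw)$ in which $V$ is given by $\vw=\mathbf 0$. Fix $\vw\ll1$ and let $A\subset\R^\rho$ be the corresponding slice of our set. It is enough to bound $v=\vol(A)$, and we may assume that $v\geq\lambda^\rho$.

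Fix a large integer $L$. Let $\mathcal L$ be the set of exponent vectors $\vm\in\Z_{\geq0}^\rho$ of total degree $\deg\vm\leq L$, and put $B=\#\mathcal L$. By symmetry,
\begin{equation}\label{avdeg}
\sum_{\vm\in\mathcal L}m_i=\frac{BL}{\rho+1}\qquad(1\leq i\leq\rho).
\end{equation}
For $\vy_1,\dots,\vy_B\in A$, consider $\mathcal D=\det(\vy_j^{\vm})_{j\leq B,\,\vm\in\mathcal L}$.

We first bound $\mathcal D$ from above. By the Nullstellensatz there is an integer $e_0$ such that every monomial in $\vy$ of degree at least $e_0$ lies in the ideal generated by the $\Psi_i(\vy,\mathbf 0)$. Using this repeatedly, we express each $\vy^{\vm}$ as a linear combination of products $\vy^{\mathbf b}\Psi(\vy,\mathbf 0)^{\mathbf a}$ with $\deg\mathbf b<e_0$ and $\deg\mathbf b+e\deg\mathbf a=\deg\vm$. In this expression replace $\Psi(\vy,\mathbf 0)$ by $\Psi(\vy,\vw)$. The resulting polynomial $p_{\vm}(\vy)$ differs from $\vy^{\vm}$ by terms of lower degree, and it is $O(\lambda^{(\deg\vm-e_0)/e})$ on $A$. Hence
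\begin{equation}\label{upper}
\mathcal D=\det(p_{\vm}(\vy_j))\ll_L\lambda^{\frac Be\left(\frac{\rho L}{\rho+1}-e_0\right)}.
\end{equation}

Next we choose the points so that $\mathcal D$ is large. Put $A_\rho=A$ and project away the last coordinate. Discard the fibres whose measure is less than a small constant times $v$, and sort the others dyadically by measure. We obtain $\ell_\rho>0$ and a set $A_{\rho-1}\subset\R^{\rho-1}$, over which every fibre has measure at least $\ell_\rho$, such that $\ell_\rho\vol(A_{\rho-1})\gg v/\log(2/\lambda)$. Repeating this gives sets $A_i\subset\R^i$, with $A_0$ a point, and numbers $\ell_i>0$ satisfying
$$
\ell_1\cdots\ell_\rho\gg v\,(\log(2/\lambda))^{-\rho},
$$
such that the fibre of $A_i$ over any point of $A_{i-1}$ has measure at least $\ell_i$.

We claim that the points can be chosen with
\begin{equation}\label{lower}
|\mathcal D|\gg_L\prod_{\vm\in\mathcal L}\ell_1^{m_1}\cdots\ell_\rho^{m_\rho}.
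\end{equation}
We prove this for all $L\geq0$, and all systems of sets with the stated fibre property, by induction on the dimension. Dimension zero is trivial. Pick $a_0,\dots,a_L\in A_1$ at mutual distances at least $\ell_1/(2L+2)$. Above $a_j$, take the points supplied by the induction hypothesis for degree $L-j$. Replace the factor $y_1^j$ in each monomial by $\prod_{i<j}(y_1-a_i)$. This leaves $\mathcal D$ unchanged and makes the matrix block triangular. Its $j$th diagonal block is $\prod_{i<j}(a_j-a_i)$ times the interpolation matrix of degree $L-j$ in the remaining variables. This proves \eqref{lower}.

Together, \eqref{avdeg}, \eqref{upper} and \eqref{lower} give
$$
v\ll_L(\log(2/\lambda))^{\rho}\,\lambda^{\frac\rho e-\frac{e_0(\rho+1)}{eL}},
$$
and the lemma follows on taking $L$ large.
\end{proof}

\begin{lemma}\label{l:factor}
Let $1\leq k\leq d$. Any $P^{1/(8d)}$-smooth positive integer $t\leq P^{k-9/8}$ is a product of $k$ positive integers, each at most $P^{1-1/d}$.
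\end{lemma}

\begin{proof}
Successively remove the largest divisor not exceeding $P^{1-1/d}$. Unless the quotient is $1$, the divisor removed exceeds $P^{1-9/(8d)}$. Since $k(1-\frac9{8d})\geq k-\frac98$, the process stops within $k$ steps.
\end{proof}

\section{Exponential sum estimates}\label{s:exp}

Let $2\leq k\leq d$. For the rest of the paper we put
$$
H:=P^{1/(2d)},\qquad J:=H^kP^{d-k}.
$$

\begin{proposition}\label{p:main}
Let $f_1,\dots,f_r\in\Z[x_1,\dots,x_n]$ have degree at most $d$. Assume that $f_1$ has degree $d$, with leading form $F$ whose singular locus has dimension $\sigma$. Let $\alpha_1,\dots,\alpha_r\in\R$. Suppose that there are a $P^{1/(8d)}$-smooth positive integer $t\leq P^{k-9/8}$ and real numbers $\Lambda_i$ such that $t\alpha_i\equiv\Lambda_i/J\pmod 1$ and
\begin{equation}\label{window}
\frac H{(\log P)^2}\leq|\Lambda_1|\leq\frac H{\log P},\qquad |\Lambda_i|\leq1\quad(i\geq2).
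\end{equation}
Then for any real polynomial $g$ of degree less than $k$ we have
$$
S(\alpha_1f_1+\dots+\alpha_rf_r+g,P)\ll P^{n-\frac{n-\sigma}{d^22^{k+1}}}.
$$
The implied constant is independent of $g$ and of the $\alpha_i$.
\end{proposition}

\begin{proof}
Write $f$ for the phase. Lemma \ref{l:factor} gives $t=t_1\cdots t_k$ with
\begin{equation}\label{tsize}
t_jH\leq P/H\qquad(1\leq j\leq k).
\end{equation}

Fix a non-zero smooth function $w\geq0$ of compact support. Let $\chi$ be a function on $\Z^n$ supported on $|\vx|\ll P$, and let $s\leq P/H$ be a positive integer. Translate $\vx$ by $s\vv$, average over $\vv$ with weight $w(\vv/H)$, and apply the Cauchy--Schwarz inequality in $\vx$. This gives
\begin{equation}\label{vdc}
\Bigl|\frac1{P^n}\sum_{\vx}\chi(\vx)\Bigr|^2\ll\frac1{P^nH^{2n}}\sum_{\vv}w\Bigl(\frac{\vv}H\Bigr)\sum_{\vu,\vx}w\Bigl(\frac{\vu+\vv}H\Bigr)\chi(\vx+s\vu)\overline{\chi(\vx)}.
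\end{equation}
Starting with $\chi(\vx)=\omega(\vx/P)e(f(\vx))$, we apply \eqref{vdc} with $s=t_1,\dots,t_k$ in turn, using Cauchy--Schwarz on the earlier shifts. In the first $k-1$ steps we put absolute values around the sum over $\vx$. In the last step we put them around the sum over $\vu$. With $\Delta_{\vh}f(\vx)=f(\vx+\vh)-f(\vx)$, the outcome is
\begin{equation}\label{iterated}
\Bigl|\frac{S(f,P)}{P^n}\Bigr|^{2^k}\ll\frac1{P^nH^{(k-1)n}}\sum_{|\vu_1|,\dots,|\vu_{k-1}|\ll H}\ \sum_{|\vx|\ll P}\ \sup_W|U_W|,
\end{equation}
where
$$
U_W=\frac1{H^n}\sum_{\vu_k\in\Z^n}W(\vu_k/H)\,e\bigl(\Delta_{t_1\vu_1}\cdots\Delta_{t_k\vu_k}f(\vx)\bigr).
$$
Here $W$ is the product of a translate of $w$ and $2^k$ factors arising from $\omega$. By \eqref{tsize} it lies in a bounded family.

The differences annihilate $g$. Moreover $\Delta_{\vh_1}\cdots\Delta_{\vh_k}f_i(\vx)$ is an integral polynomial of total degree at most $d$, which vanishes whenever some $\vh_j$ does. Each of its monomials therefore has positive degree in each $\vh_j$, so that
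$$
\Delta_{t_1\vu_1}\cdots\Delta_{t_k\vu_k}f_i(\vx)=t\,G_i(\vu_1,\dots,\vu_k,\vx)
$$
for an integral polynomial $G_i$. Thus the phase in $U_W$ is congruent to $\sum_i\Lambda_iG_i/J$ modulo $1$.

Put $\vu_j=H\vv_j$ and $\vx=P\vy$. Consider a monomial of degree $e_j\geq1$ in $\vh_j$ and degree $e_0$ in $\vx$. It contributes to $G_i/J$ a monomial in $\vv_1,\dots,\vv_k,\vy$ with coefficient
$$
\ll P^{e_0+k-d}\prod_{j=1}^k(t_jH)^{e_j-1}.
$$
By \eqref{tsize} this is $O(H^{-1})$, unless $e_1=\dots=e_k=1$ and $e_0=d-k$, in which case it is $O(1)$. When $i=1$, the terms of the latter kind add up to $\vv_k\cdot\Psi$, where
$$
\Psi=\Psi(\vv_1,\dots,\vv_{k-1},\vy):=\nabla(\vv_1\cdot\nabla)\cdots(\vv_{k-1}\cdot\nabla)F(\vy).
$$
It follows from \eqref{window} that the phase equals $\Lambda_1\vv_k\cdot\Psi$ plus a polynomial in $\vv_1,\dots,\vv_k,\vy$ with bounded coefficients. We absorb the exponential of this polynomial into $W$, which stays in a bounded family.

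What remains is a linear phase in $\vu_k$, with frequency $\Lambda_1\Psi/H\ll1/\log P$. Poisson summation gives
$$
U_W\ll(1+|\Lambda_1||\Psi|)^{-n-1}.
$$
When the arguments of $\Psi$ move by $O(1/H)$, the vector $\Lambda_1\Psi$ changes by $O(1)$. We may therefore bound the average in \eqref{iterated} by an integral, obtaining
\begin{equation}\label{integral}
\Bigl|\frac{S(f,P)}{P^n}\Bigr|^{2^k}\ll\int_{\substack{\vz\in\R^{kn}\\|\vz|\ll1}}(1+|\Lambda_1||\Psi(\vz)|)^{-n-1}\,d\vz.
\end{equation}

The components of $\Psi$ are forms of degree $d-1$ which depend only on $F$ and $k$. Euler's identity shows that
$$
\Psi(\vy,\dots,\vy)=(d-1)(d-2)\cdots(d-k+1)\nabla F(\vy).
$$
The complexification of a general real subspace of $\R^n$ of dimension $n-\sigma$ meets the singular locus of $F$ only at the origin. Embedding such a subspace diagonally, we see that Lemma \ref{l:sub} applies with $\rho=n-\sigma$ and $e=d-1$. Splitting \eqref{integral} dyadically according to the size of $|\Psi|$ now gives
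$$
\Bigl|\frac{S(f,P)}{P^n}\Bigr|^{2^k}\ll|\Lambda_1|^{-\frac{n-\sigma}{d-1}+\eps}\ll P^{-\frac{n-\sigma}{2d(d-1)}+\eps}.
$$
Since $n-\sigma\geq1$ and $d(d-1)<d^2$, the proposition follows for small enough $\eps$.
\end{proof}

\section{The construction of multipliers}\label{s:mult}

We begin with a reduction for Theorems \ref{t:quad} and \ref{t:alg}. Let $b$ be a common denominator for the coefficients of the $f_i$, and split the sum into classes $\mathbf c$ modulo $b$. The polynomials $f_i(b\vx+\mathbf c)-f_i(\mathbf c)$ are integral, the leading form of $f_1$ is multiplied by $b^d$, and the new weights $\omega(b\vx+\mathbf c/P)$ lie in a bounded family. We may therefore assume that $f_0=0$ and that the other $f_i$ are integral.

The first construction is that of Heath-Brown \cite{HB3}.

\begin{proof}[Proof of Theorem \ref{t:quad}]
Take $k=\lceil(d+E)/2\rceil+1$, so that $d/2<k\leq d$ and $d+E-k\leq k-2$. Let $\eta>1$ be a unit of norm $1$ in $\Z[\sqrt D]$, and write $\eta^j=p_j+q_j\sqrt D$. For $j\geq1$ we have
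$$
q_j\sqrt D-p_j=-\eta^{-j},\qquad 1\leq q_j\leq\eta^j.
$$
Fix an integer $L$ with $\varphi(L)/L<1/(8d^2)$. The number $hJ$ is at least $H$, and $\eta^L$ is a constant. Hence there is a positive multiple $j=Li$ of $L$ for which
$$
\frac H{(\log P)^2}\leq hJ\eta^{-j}\leq\frac H{\log P}.
$$
Then \eqref{window} holds with $r=1$, $\alpha_1=h\sqrt D$ and $t=q_j$. Moreover
\begin{equation}\label{pellsize}
t\leq\eta^j\leq P^{E+d-k}H^{k-1}(\log P)^2\leq P^{k-3/2}.
\end{equation}

It remains to show that $t$ is smooth. Put $\xi=\eta^i$, and let $\Phi_l(X,Y)$ denote the homogeneous cyclotomic polynomial of order $l$. Then
$$
t=\frac{\xi^L-\xi^{-L}}{2\sqrt D}=q_i\prod_{l\mid L,\ l>1}\Phi_l(\xi,\xi^{-1}).
$$
For $l>1$ the polynomial $\Phi_l$ is symmetric, so each factor is a rational integer. Each has modulus at most $(2\xi)^{\varphi(L)}$. By \eqref{pellsize} this is $O(P^{d\varphi(L)/L})$, which is less than $P^{1/(8d)}$ for large $P$. Proposition \ref{p:main} now applies, and the theorem follows because $2^{k+1}<6\cdot2^{(d+E)/2}$.
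\end{proof}

For other frequencies we find the multiplier by a bilinear argument of a familiar kind. When $r=1$ it corresponds to the exponent $\frac13$ for Diophantine approximation with smooth denominators, as in Baker \cite{baker}.

\begin{lemma}\label{l:bilinear}
Let $r,m$ be positive integers, let $\val\in\R^r$, and put $L=P^{m-1/4}$. Suppose that $P\leq N\leq P^d$ and that
\begin{equation}\label{dioph}
\|\vl\cdot\val\|\geq N^{-1}\qquad\text{for all }\vl\in\Z^r\text{ with }0<|\vl|\leq L^{r+1}.
\end{equation}
If $P$ is large in terms of $d,m,r$, then for any $\gamma_1,\dots,\gamma_r\in\R$ there is a $P^{1/(8d)}$-smooth positive integer $t\leq L^rN$ such that
$$
\|t\alpha_i-\gamma_i\|\leq P^{1/2-m}\qquad(1\leq i\leq r).
$$
\end{lemma}

\begin{proof}
Put $M=L^r$ and $K=P^{m-1/3}$. Let $\mathcal M$ and $\mathcal N$ be the sets of $P^{1/(8d)}$-smooth integers in $[1,M]$ and $[1,N]$, respectively. Dickman's theorem gives $\#\mathcal M\gg M$ and $\#\mathcal N\gg N$. Suppose that no product $uv$ with $u\in\mathcal M$ and $v\in\mathcal N$ has the required property.

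Rescale a fixed non-negative bump function so that it is supported within $P^{1/2-m}$ of $(\gamma_1,\dots,\gamma_r)$ in $(\R/\Z)^r$ and has integral $1$. Its Fourier coefficients satisfy $c_{\mathbf 0}=1$, $|c_{\vh}|\leq1$ and $\sum_{|\vh|>K}|c_{\vh}|=o(1)$. It vanishes at all the points $uv\val$, and so
$$
MN\ll\sum_{v\leq N}\Bigl|\sum_{\vl}b_{\vl}\,e(v\,\vl\cdot\val)\Bigr|,\qquad b_{\vl}=\sum_{\substack{0<|\vh|\leq K,\ u\in\mathcal M\\u\vh=\vl}}c_{\vh}.
$$
The divisor bound gives $\sum|b_{\vl}|^2\ll P^\eps K^rM$. Since $2KM\leq L^{r+1}$, condition \eqref{dioph} shows that the points $\vl\cdot\val$ occurring here are $N^{-1}$-separated modulo $1$. The large sieve inequality \cite{mont} therefore yields
$$
\sum_{v\leq N}\Bigl|\sum_{\vl}b_{\vl}\,e(v\,\vl\cdot\val)\Bigr|^2\leq2N\sum_{\vl}|b_{\vl}|^2.
$$
By Cauchy--Schwarz we deduce that $M\ll P^\eps K^r$. This is impossible, since $M=P^{r/12}K^r$.
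\end{proof}

\begin{proof}[Proof of Theorems \ref{t:alg} and \ref{t:rat}]
For Theorem \ref{t:alg} put $m=\lfloor d/(r+1)^2\rfloor\geq1$. For Theorem \ref{t:rat} put $r=1$ and $\alpha_1=\alpha$. In both cases take $k=d-m+1$ and $L=P^{m-1/4}$. We claim that there is an $N\in[P,P^d]$ satisfying \eqref{dioph} and
\begin{equation}\label{room}
L^rN\leq P^{k-9/8}=P^{d-m-1/8}.
\end{equation}

In the setting of Theorem \ref{t:rat} we have $L^2\leq q/2$. For $0<|l|\leq q/2$ we have $\|l\alpha\|\geq q^{-1}-|l|q^{-2}\geq(2q)^{-1}$. We may thus take $N=2q$, and then $LN\leq2P^{d-m-1/4}$.

In the setting of Theorem \ref{t:alg}, Schmidt's theorem \cite{schmidt} states that $\|\vl\cdot\val\|\gg|\vl|^{-r-\eps}$ for all non-zero $\vl\in\Z^r$. We may thus take $N=L^{r(r+1)}P^{1/4}$. The exponent of $P$ in $L^rN$ is
$$
r(r+2)\bigl(m-\tfrac14\bigr)+\tfrac14\leq(r+1)^2m-m-\tfrac12\leq d-m-\tfrac12.
$$
This establishes the claim.

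Now apply Lemma \ref{l:bilinear} with $\gamma_1=H/(2J\log P)$ and $\gamma_i=0$ for $i\geq2$. Since $J=H^kP^{m-1}\leq P^{m-1/2}$, we obtain $t\alpha_i\equiv\Lambda_i/J\pmod1$ with $|\Lambda_i-J\gamma_i|\leq1$. Thus \eqref{window} holds. In view of \eqref{room}, Proposition \ref{p:main} gives the saving
$$
\theta=\frac{n-\sigma}{4d^2\,2^{d-m}}.
$$
This is Theorem \ref{t:rat}. It also gives Theorem \ref{t:alg}, since there $d-m<\kappa d+1$.
\end{proof}

\begin{remark}\label{r:limit}
The hypotheses of Proposition \ref{p:main} force $\|t\alpha_1\|\leq P^{k-d}$ with $t\leq P^k$. For a badly approximable $\alpha_1$ this requires $k\geq d/2$. Hence the factor $2^{d/2}$ in Theorem \ref{t:quad} is the limit of the proposition.

If instead $\alpha_1=a/p$, where $p>P$ is prime and $p\nmid a$, then no smooth $t$ is divisible by $p$. Thus $\|t\alpha_1\|\geq1/p$, and so $k\geq d-\log p/\log P$. For $p$ near $P^2$ almost all of the $d$ differences are needed. These frequencies lie on the minor arcs, which is why our estimates do not by themselves shorten the range in Birch's theorem.
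\end{remark}

\section{Equidistribution}

\begin{proof}[Proof of Corollary \ref{c:frac}]
The Erd\H os--Tur\'an inequality holds for any positive measure on $\R/\Z$. It bounds the error term by
$$
\ll P^{n-E}+\sum_{1\leq h\leq P^E}\frac{|S(h\alpha F,P)|}h.
$$
Write $\alpha=a+b\sqrt D$ with $a,b\in\Q$ and $b\neq0$, and apply Theorem \ref{t:quad} with $f_0=aF$ and $f_1=bF$. Our hypothesis says that $\theta>E$. The sum over $h$ is therefore $O(P^{n-\theta}\log P)=O(P^{n-E})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cong}]
By orthogonality, the left hand side equals
$$
\frac1p\sum_{\vx\in\Z^n}\omega(\vx/P)+\frac1p\sum_{a=1}^{p-1}e(-ab/p)\,S(aF/p,P).
$$
Apply Theorem \ref{t:rat} with $q=p=P^{d/2}$ and $m=\lfloor d/4\rfloor$. Since $d-m\leq\frac34d+\frac34$, we have $\theta\geq2^{-3/4}d>\frac7{12}d$. Every sum $S(aF/p,P)$ is thus $O(P^np^{-7/6})$. The result follows because $\sum\omega(\vx/P)\asymp P^n$.
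\end{proof}

\end{document}
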